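\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\uno}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Tangent halfspaces in Carnot groups]
{Sets of finite perimeter in Carnot groups: \\
tangent halfspaces without iterated blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ambrosio,
Kleiner and Le Donne: a set of locally finite perimeter in a Carnot
group has a vertical halfspace among its tangents at perimeter-almost
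every point. The proof uses an elementary lemma on commutators and
the fundamental theorem of calculus along horizontal lines. It also
shows that one sequence of scales works for almost all points at once,
and that it can be extracted from any given sequence tending to zero.
\end{abstract}

\maketitle

\section{Introduction}

At the heart of De Giorgi's theory of perimeter \cite{dg} is the fact
that a set of finite perimeter in $\R^n$, magnified around a typical
boundary point, converges to a halfspace. In a Carnot group $\G$, with
dilations $\delta_r$ and horizontal layer $V_1$, a set $E$ has locally
finite perimeter when the derivatives $X\uno_E$, $X\in V_1$, are Radon
measures. These derivatives determine a perimeter measure $|D\uno_E|$
and a unit horizontal normal $\nu_E$. The tangents to $E$ at $x$ are
the limits, locally in measure, of the sets $\delta_{1/r_i}(x^{-1}E)$
with $r_i\to 0$. The expected tangent is the vertical halfspace
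$H_{\nu_E(x)}$, which consists of the points whose horizontal
component has positive scalar product with $\nu_E(x)$.

Franchi, Serapioni and Serra Cassano \cite{fsc1,fsc2} proved that in
groups of step 2 this is the only tangent at almost every point, and
Marchi \cite{marchi} extended their result to a larger class of
groups. In a general group the analysis of \cite{fsc2} gives tangents
with constant horizontal normal, but such sets need not be halfspaces;
see \cite{bld} for their structure, and \cite{dlmv} for a weak form of
rectifiability valid in every step. Ambrosio, Kleiner and Le Donne
\cite[Theorem~1.2]{akl} showed that, in every Carnot group and at
almost every point, \emph{some} tangent is a vertical halfspace. We
reprove their theorem in the following stronger form.

\begin{theorem}\label{main}
Let $E$ be a set of locally finite perimeter in a Carnot group $\G$.
Every sequence of positive numbers tending to $0$ has a subsequence
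$(r_i)$ such that, for $|D\uno_E|$-a.e. $x\in\G$,
$$
\delta_{1/r_i}(x^{-1}E)\to H_{\nu_E(x)}\qquad\text{locally in measure.}
$$
In particular, the vertical halfspace $H_{\nu_E(x)}$ is tangent to $E$
at $x$ for $|D\uno_E|$-a.e. $x$.
\end{theorem}

In \cite{akl} the scales may depend on the point. Like that paper, we
do not prove that the tangent is unique; the obstacle is discussed in
Section~\ref{sengel}.

The only earlier proof that we know of is the original one. It starts
from the density estimates of \cite{amb}, the compactness theorem of
\cite{gn} and the blow-up analysis of \cite{fsc2}. It then takes
tangents repeatedly, gaining invariant directions by means of the
adjoint representation, until a halfspace is reached. Finally it
adapts a theorem of Preiss \cite{preiss} to show that iterated
tangents are tangents. The same iteration underlies the later work
\cite{eglnn} on embeddings into $L^1$. The proof below uses none of
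these tools, nor any differentiation theorem for measures. Its
prerequisites are the Baker--Campbell--Hausdorff formula and basic
measure theory.

The idea is to estimate how much $E$ changes under small right
translations, before any blow-up is taken. To first order in $r$,
translation by $\exp(rY)$, with $Y\in V_1$, changes $E$ by the volume
$r|\langle Y,\nu_E\rangle|$ per unit of perimeter. So we charge a
horizontal path only for its motion in the direction of the normal.
The first observation (Lemma~\ref{lwords}) is that every element $z$
of the commutator subgroup can be reached at arbitrarily small cost.
For example, in the first Heisenberg group, if $X$ is the normal and
$Y\perp X$, the thin rectangle
$$
\exp(tX)\exp(Y/t)\exp(-tX)\exp(-Y/t)=\exp([X,Y])
$$
costs $2t$. It follows that translation by $\delta_rz$ changes $E$
locally by a volume $o(r)$ (Theorem~\ref{tvertical}).

The second observation (Lemma~\ref{lrays}) is that this is already
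enough. Every point of $\G$ has the form $y=\exp(X)z$, with $X\in V_1$
and $z$ as above. If we leave a typical boundary point $x$ in the
direction $X$, we find ourselves inside or outside $E$ according to
the sign of $\langle X,\nu_E(x)\rangle$. The points reached in a time
of order $r$ fill a volume of order $r$, so the further translation by
$\delta_rz$ moves only a vanishing fraction of them to the other side.
Hence the same sign decides, most of the time, whether
$x\delta_ry\in E$.

Several ingredients have precedents. Writing group elements as
products of horizontal ones by means of commutators is the usual proof
of Chow's theorem in Carnot groups (see \cite{fs}), and telescoping
along such products is part of Pansu's proof of his differentiability
theorem \cite{pansu}. Long excursions orthogonal to the normal were
used, for sets with constant normal, in \cite{fsc2} and in
\cite[Remarks~4.9 and~5.5]{akl}; they also enter the semigroups of
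\cite{bld}. Theorem~\ref{tvertical} is a form of the collapse in
vertical directions discovered by Cheeger and Kleiner \cite{ck} for
maps from the Heisenberg group to $L^1$, and extended to iterated
blow-ups in all Carnot groups in \cite{eglnn}. Those papers deduce
collapse from the existence of tangent halfspaces, whereas we argue in
the opposite direction. In Heisenberg groups the volume that we
estimate is the vertical perimeter at a given scale, studied
quantitatively in \cite{ln,ny}.

\section{Main notions}

\subsection{Carnot groups}
Throughout the paper $\G$ is a connected and simply connected Lie
group with identity $e$, whose algebra of left invariant vector fields
is stratified:
$$
\g=V_1\oplus\cdots\oplus V_s,\qquad [V_1,V_j]=V_{j+1},\qquad
V_{s+1}=\{0\}.
$$
We fix a scalar product on $V_1$. The map $\exp:\g\to\G$ is a
diffeomorphism, and it carries Lebesgue measure to a measure $dx$ that
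is invariant under both left and right translations. A field $X\in\g$
acts by $X\psi(x)=\frac{d}{dt}\psi(x\exp(tX))|_{t=0}$. The dilations
$$
\delta_r\exp(v_1+\cdots+v_s):=\exp(rv_1+\cdots+r^sv_s),
\qquad v_j\in V_j,\quad r>0,
$$
are automorphisms of $\G$.

Put $\G_j:=\exp(V_j\oplus\cdots\oplus V_s)$ and $\G_{s+1}:=\{e\}$. By
the Baker--Campbell--Hausdorff formula these are normal subgroups, and
$$
\pi_j:\G_j\to (V_j,+),\qquad \pi_j(\exp(v_j+\cdots+v_s)):=v_j,
$$
is a homomorphism with kernel $\G_{j+1}$. The same formula shows that,
for $2\leq j\leq s$, $g\in\G$ and $h\in\G_{j-1}$, the commutator
$[g,h]:=ghg^{-1}h^{-1}$ satisfies
\begin{equation}\label{ecomm}
[g,h]\in\G_j,\qquad \pi_j([g,h])=[\pi_1(g),\pi_{j-1}(h)].
\end{equation}
The map $(X,z)\mapsto\exp(X)z$ is a diffeomorphism of $V_1\times\G_2$
onto $\G$, with inverse $y\mapsto(\pi_1(y),\exp(-\pi_1(y))y)$. We
write $dX$ and $dz$ for Lebesgue measure on $V_1$ and, in exponential
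coordinates, on $\G_2$ (a unit mass if $s=1$).

\begin{definition}[Vertical halfspaces]
For a unit vector $\nu\in V_1$ we set
$H_\nu:=\{y\in\G:\ \langle\pi_1(y),\nu\rangle>0\}$.
\end{definition}

\subsection{Convergence of sets and measures}
Sets converge \emph{locally in measure} if their characteristic
functions converge in $L^1_{\rm loc}(\G)$. Weak$^*$ convergence of
Radon measures is tested against $C_c(\G)$, and $C_c^+(\G)$ denotes
the nonnegative functions in this space. We use two standard facts
(see \cite[Chapter~1]{afp}). A sequence of Radon measures whose masses
are bounded on each compact set has a weakly$^*$ convergent
subsequence. For $\phi\in C_c^+(\G)$, the map
$\sigma\mapsto\int\phi\,d|\sigma|$ is weakly$^*$ lower semicontinuous.

If $\phi\in C_c(\G)$ and $g$ ranges in a compact set, uniform
continuity gives
\begin{equation}\label{eunif}
\phi(x\delta_rg)\to\phi(x)\qquad\text{as $r\downarrow0$, uniformly in
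$x$ and $g$,}
\end{equation}
and for $r\leq1$ these functions of $x$ vanish outside a fixed compact
set.

\subsection{Sets of locally finite perimeter}
A Borel set $E\subseteq\G$ has \emph{locally finite perimeter} if, for
every $X\in V_1$, the distribution
$X\uno_E:\psi\mapsto-\int_EX\psi\,dx$ is a Radon measure. With an
orthonormal basis $(X_i)$ of $V_1$ we form the $V_1$-valued measure
$D\uno_E:=\sum_i(X_i\uno_E)X_i$. Its polar decomposition provides a
Borel map $\nu_E$ from $\G$ to the unit sphere of $V_1$ such that
$$
X\uno_E=\langle X,\nu_E\rangle\,\mu\quad\text{for all $X\in V_1$,}
\qquad\text{where }\mu:=|D\uno_E|.
$$
From now on $E$ is a fixed set of locally finite perimeter.

\begin{remark}
In \cite{akl} the normal is defined as the limit of the $\mu$-averages
of $\nu_E$ over small balls, and tangents are considered at the points
where this limit exists and has length one. By \cite{amb}, the limit
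exists and equals $\nu_E(x)$ for $\mu$-a.e. $x$, so the two
conventions agree. This fact plays no role in our proofs.
\end{remark}

For $X\in V_1$ and $r>0$ consider the difference quotient
$$
\Delta^X_r(x):=\frac{\uno_E(x)-\uno_E(x\exp(-rX))}{r}.
$$
The following classical lemma is the fundamental theorem of calculus
along the flow lines of $X$.

\begin{lemma}[Horizontal difference quotients]\label{lftc}
For every bounded Borel function $\psi$ with compact support,
\begin{equation}\label{eftc}
\int_\G\psi\,\Delta^X_r\,dx=\int_0^1\!\!\int_\G\psi(x\exp(trX))\,
\langle X,\nu_E(x)\rangle\,d\mu(x)\,dt.
\end{equation}
Consequently, for every $\phi\in C_c^+(\G)$,
\begin{gather}
\int_\G\phi\,|\Delta^X_r|\,dx\leq\int_0^1\!\!\int_\G\phi(x\exp(trX))\,
|\langle X,\nu_E(x)\rangle|\,d\mu(x)\,dt,\label{eupper}\\
\liminf_{r\downarrow0}\int_\G\phi\,|\Delta^X_r|\,dx\geq
\int_\G\phi\,|\langle X,\nu_E\rangle|\,d\mu.\label{elower}
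\end{gather}
\end{lemma}

\begin{proof}
Let first $\psi\in C^\infty_c(\G)$ and put
$\psi_t(x):=\psi(x\exp(trX))$, so that $\partial_t\psi_t=rX\psi_t$. By
the right invariance of $dx$,
$$
\int_\G\psi\,\Delta^X_r\,dx=\frac1r\int_E(\psi_0-\psi_1)\,dx
=-\int_0^1\!\!\int_EX\psi_t\,dx\,dt,
$$
which is \eqref{eftc}. Each side of \eqref{eftc} is the integral of
$\psi$ against a signed Radon measure. The two measures therefore
coincide, and \eqref{eftc} extends to Borel functions.

Taking $\psi=\phi\operatorname{sign}\Delta^X_r$ gives \eqref{eupper}.
By \eqref{eftc} and \eqref{eunif}, the measures $\Delta^X_r\,dx$
converge weakly$^*$ to $\langle X,\nu_E\rangle\mu$ as $r\downarrow0$,
so \eqref{elower} follows by lower semicontinuity.
\end{proof}

\section{Vertical translations are negligible}

The aim of this section is the following estimate.

\begin{theorem}\label{tvertical}
For every $z\in\G_2$ and every $\phi\in C_c^+(\G)$,
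$$
\lim_{r\downarrow0}\frac1r\int_\G\phi(x)\,
|\uno_E(x\delta_rz)-\uno_E(x)|\,dx=0.
$$
\end{theorem}

We begin with the algebraic part, which does not involve $E$.

\begin{definition}[Words and their cost]
A \emph{word} for $g\in\G$ is a finite sequence $w=(Y_1,\ldots,Y_k)$
in $V_1$ such that $g=\exp(Y_1)\cdots\exp(Y_k)$. Its \emph{cost}
relative to a unit vector $\nu\in V_1$ is
$$
c_w(\nu):=\sum_{i=1}^k|\langle Y_i,\nu\rangle|.
$$
\end{definition}

\begin{lemma}[Commutators are cheap]\label{lwords}
For every $z\in\G_2$, every unit vector $\nu\in V_1$ and every
$\eps>0$ there is a word $w$ for $z$ with $c_w(\nu)<\eps$.
\end{lemma}

\begin{proof}
Fix $\nu$, and let $\K$ be the set of elements of $\G$ that have words
of arbitrarily small cost. It is a subgroup: costs add under
concatenation, and they are unchanged when a word is reversed and its
signs are changed. Since $\G_{s+1}\subseteq\K$, it suffices to show
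that $\G_{j+1}\subseteq\K$ implies $\G_j\subseteq\K$ for
$2\leq j\leq s$.

Every element of $V_j$ is a finite sum of brackets
$$
Z=[Y_1,[\ldots,[Y_{j-1},Y_j]\ldots]]\qquad\text{with }
Y_1,\ldots,Y_j\in V_1,\quad Y_j\perp\nu.
$$
To see this, expand in an orthonormal basis of $V_1$ containing $\nu$,
and use antisymmetry and $[\nu,\nu]=0$ in the innermost bracket. Given
such a $Z$, define for $t>0$
$$
g_t:=[\exp(tY_1),[\ldots,[\exp(tY_{j-1}),\exp(t^{1-j}Y_j)]\ldots]].
$$
Writing out the commutators gives a word for $g_t$ with a fixed number
of letters, each equal to $\pm tY_i$ with $i<j$ or to
$\pm t^{1-j}Y_j$. The latter cost nothing, so this word costs $Ct$,
with $C$ independent of $t$.

By \eqref{ecomm}, $g_t\in\G_j$ and $\pi_j(g_t)=Z$ for all $t$. Hence
$g_t^{-1}g_1\in\G_{j+1}\subseteq\K$, and $g_1=g_t(g_t^{-1}g_1)$ has a
word of cost less than $Ct+t$. As $t$ is arbitrary, $g_1\in\K$. Thus
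the additive group $\pi_j(\K\cap\G_j)$ contains every $Z$ as above,
and so it equals $V_j$. Since $\K$ also contains the kernel $\G_{j+1}$
of $\pi_j$, we conclude that $\G_j\subseteq\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tvertical}]
Let $\sigma_r:=r^{-1}|\uno_E(x\delta_rz)-\uno_E(x)|\,dx$. Take any
word $w=(Y_1,\ldots,Y_k)$ for $z$, and put $z_0:=e$ and
$z_i:=\exp(Y_1)\cdots\exp(Y_i)$. Since
$\delta_rz_{i-1}=(\delta_rz_i)\exp(-rY_i)$, we have the telescoping
sum
$$
\frac{\uno_E(x\delta_rz)-\uno_E(x)}{r}
=\sum_{i=1}^k\Delta_r^{Y_i}(x\delta_rz_i).
$$
For $\phi\in C_c^+(\G)$, the right invariance of $dx$ and
\eqref{eupper} give
\begin{align*}
\int_\G\phi\,d\sigma_r
&\leq\sum_{i=1}^k\int_\G\phi(x\delta_rz_i^{-1})\,
|\Delta_r^{Y_i}(x)|\,dx\\
&\leq\sum_{i=1}^k\int_0^1\!\!\int_\G
\phi\bigl(x\delta_r(\exp(tY_i)z_i^{-1})\bigr)\,
|\langle Y_i,\nu_E(x)\rangle|\,d\mu(x)\,dt.
\end{align*}
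We let $r\downarrow0$, keeping $w$ fixed, and obtain from
\eqref{eunif}
\begin{equation}\label{ecost}
\limsup_{r\downarrow0}\int_\G\phi\,d\sigma_r\leq
\int_\G\phi\,c_w(\nu_E)\,d\mu.
\end{equation}
Words for $z$ exist by Lemma~\ref{lwords}, so the measures $\sigma_r$
stay locally bounded as $r\downarrow0$. It remains to show that any
weak$^*$ limit $\sigma$ along a sequence of radii tending to $0$ is
zero.

The measure $\sigma$ does not depend on $w$, and \eqref{ecost} says
that $\sigma\leq c_w(\nu_E)\mu$ for \emph{every} word $w$ for $z$. Let
$\eps>0$. By Lemma~\ref{lwords} the open sets
$\{\nu:\ c_w(\nu)<\eps\}$ cover the unit sphere of $V_1$, so finitely
many of them do. We can therefore split $\G$ into finitely many Borel
sets, on each of which $c_w(\nu_E)<\eps$ for a single word $w$. This
gives $0\leq\sigma\leq\eps\mu$, and since $\eps$ is arbitrary,
$\sigma=0$.
\end{proof}

\section{Halfspaces are tangent}

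Here we deduce Theorem~\ref{main} from Theorem~\ref{tvertical}. A
point $y$ belongs to $\delta_{1/r}(x^{-1}E)$ exactly when
$x\delta_ry\in E$. Writing $y=\exp(X)z$, with $X\in V_1$ and
$z\in\G_2$, we measure the disagreement between this set and
$H_{\nu_E(x)}$ by the Borel function
$$
\theta_r(x,X,z):=|\langle X,\nu_E(x)\rangle|\,
\bigl|\uno_E(x\delta_ry)-\uno_{H_{\nu_E(x)}}(y)\bigr|.
$$
We first show that $\theta_r$ is small on average along each ray of
$V_1$.

\begin{lemma}\label{lrays}
For all $X\in V_1$, $z\in\G_2$ and $\phi\in C_c^+(\G)$,
$$
\lim_{r\downarrow0}\int_0^1\!\!\int_\G\phi(x)\,\theta_r(x,tX,z)\,
d\mu(x)\,dt=0.
$$
\end{lemma}

\begin{proof}
Let $f$ be equal to $1$ on $E$ and to $-1$ on $\G\setminus E$, and put
$a(x):=\langle X,\nu_E(x)\rangle$ and $y_t:=\exp(tX)z$. We evaluate in
two ways the integral
$$
I_r:=\int_\G\phi(x)\,f(x\delta_rz)\,\Delta^X_r(x)\,dx.
$$
The function $\Delta^X_r$ is nonnegative on $E$ and nonpositive off
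$E$, so $f\Delta^X_r=|\Delta^X_r|$. Since also $|\Delta^X_r|\leq1/r$,
$$
\Bigl|I_r-\int_\G\phi\,|\Delta^X_r|\,dx\Bigr|\leq
\frac2r\int_\G\phi(x)\,|\uno_E(x\delta_rz)-\uno_E(x)|\,dx.
$$
The right side tends to $0$ by Theorem~\ref{tvertical}, and
\eqref{elower} yields
$$
\liminf_{r\downarrow0}I_r\geq\int_\G\phi\,|a|\,d\mu.
$$
On the other hand, \eqref{eftc} with $\psi(x)=\phi(x)f(x\delta_rz)$,
followed by \eqref{eunif}, gives
$$
I_r=\int_0^1\!\!\int_\G\phi(x)\,f(x\delta_ry_t)\,a(x)\,d\mu(x)\,dt+o(1).
$$
Subtracting, we find
\begin{equation}\label{edefect}
\limsup_{r\downarrow0}\int_0^1\!\!\int_\G\phi(x)
\bigl(|a(x)|-a(x)f(x\delta_ry_t)\bigr)\,d\mu(x)\,dt\leq0.
\end{equation}
For $0<t\leq1$ we have $y_t\in H_{\nu_E(x)}$ if and only if $a(x)>0$.
Therefore
\begin{align*}
|a(x)|-a(x)f(x\delta_ry_t)
&=2|a(x)|\,\bigl|\uno_E(x\delta_ry_t)-\uno_{H_{\nu_E(x)}}(y_t)\bigr|\\
&\geq\theta_r(x,tX,z)\geq0,
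\end{align*}
and the lemma follows from \eqref{edefect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B\subset V_1$ be a ball centered at $0$, let $L\subseteq\G_2$ be
compact and let $\phi\in C_c^+(\G)$. For $1/2\leq t\leq1$ a linear
change of variables gives
$$
\int_B\theta_r(x,X,z)\,dX\leq\int_{2B}\theta_r(x,tX,z)\,dX.
$$
Averaging over these $t$, we obtain
$$
\int_L\!\int_B\!\int_\G\phi\,\theta_r\,d\mu\,dX\,dz\leq
2\int_L\!\int_{2B}\Bigl(\int_0^1\!\!\int_\G\phi(x)\,\theta_r(x,tX,z)\,
d\mu(x)\,dt\Bigr)dX\,dz.
$$
The expression in parentheses is at most $|X|\int\phi\,d\mu$, and it
tends to $0$ for every $(X,z)$ by Lemma~\ref{lrays}. By dominated
convergence, $\theta_r\to0$ in $L^1_{\rm loc}(\mu\otimes dX\otimes dz)$
as $r\downarrow0$.

Hence every sequence of radii tending to $0$ has a subsequence $(r_i)$
along which $\theta_{r_i}\to0$ almost everywhere. By Fubini's theorem,
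for $\mu$-a.e. $x$ we have $\theta_{r_i}(x,X,z)\to0$ for a.e. $(X,z)$.
Fix such an $x$. The factor $\langle X,\nu_E(x)\rangle$ vanishes only
on a hyperplane of $V_1$, and the diffeomorphism
$(X,z)\mapsto\exp(X)z$ preserves null sets. It follows that
$$
\uno_E(x\delta_{r_i}y)\to\uno_{H_{\nu_E(x)}}(y)
\qquad\text{for a.e. $y\in\G$.}
$$
These functions are bounded by $1$, so they converge in
$L^1_{\rm loc}(\G)$. This says that
$\delta_{1/r_i}(x^{-1}E)\to H_{\nu_E(x)}$ locally in measure.
\end{proof}

\section{The exceptional set and the Engel cone}\label{sengel}

We close by comparing the proof with an example from \cite{fsc2},
studied further in \cite[Section~7]{akl}. Realize the Engel group on
$\R^4$, with orthonormal horizontal fields
$$
X_1=\partial_1,\qquad
X_2=\partial_2-x_1\partial_3+\tfrac12x_1^2\partial_4
$$
and dilations $\delta_rx=(rx_1,rx_2,r^2x_3,r^3x_4)$. The polynomial
$P(x):=x_2^3+2x_4$ satisfies $X_1P=0$ and $X_2P=x_1^2+3x_2^2\geq0$, so
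the set $C:=\{P>0\}$ has constant normal $X_2$. Being invariant under
dilations, $C$ is its own unique tangent at the origin, and it is not
a vertical halfspace. Thus an exceptional set is needed in
Theorem~\ref{main}, even when the normal is constant.

Our argument avoids such points because of the order of the limits in
\eqref{ecost}: the test function and the word stay fixed while
$r\downarrow0$, and only afterwards is the cost sent to $0$. The cheap
words of Lemma~\ref{lwords} are long. If one of them, of length
$\ell=\sum_i|Y_i|$, is used to estimate $\sigma_r$ on a single ball of
radius $r$, the estimate involves $\mu$ as far as $(1+\ell)r$ from the
center, and the mass found there may outweigh the small cost. For this
reason the method gives convergence in $\mu$-measure as
$r\downarrow0$, and it does not decide whether $H_{\nu_E(x)}$ is the
only tangent at $\mu$-a.e. $x$.

\end{document}
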